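\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\f}{\mathbf f}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\sN}{\mathsf N}
\newcommand{\sS}{\mathsf S}
\newcommand{\sE}{\mathsf E}
\newcommand{\sW}{\mathsf W}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\DeclareMathOperator{\hgt}{ht}
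\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Simple weight modules in indefinite type]{On simple weight modules over Kac--Moody algebras and quantum groups of indefinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the non-integrable simple modules with finite-dimensional weight spaces over a symmetrizable Kac--Moody algebra of indefinite type, and over its quantum group at a non-root of unity. Such a module is parabolically induced from a cuspidal module of finite type if and only if its weight multiplicities grow at most exponentially. Our main result is that modules of faster growth exist, for example over every hyperbolic algebra of rank two. They are neither dense nor parabolically induced, so the Fernando--Futorny theorem fails in general. For Lorentzian Cartan matrices we determine exactly when it holds.
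\end{abstract}
\maketitle

\section{Introduction}
Let $\g$ be the Kac--Moody algebra of an indecomposable symmetrizable generalized Cartan matrix $A$. Let $U$ be either $U(\g)$ or $U_q(\g)$, where $q\in\C^\times$ is not a root of unity. This paper is about the simple weight $U$-modules whose weight spaces are finite-dimensional.

In finite type, Fernando \cite{Fer} and Futorny \cite{Fut} proved that every such $\g$-module is the simple quotient of a module induced from a cuspidal module over a Levi subalgebra, and Mathieu \cite{Mat} classified the cuspidal modules. Affine Lie algebras were treated in \cite{FT,DG}, and quantum groups of finite type in \cite{Ped,FL}. Liu \cite{Liu} attached a shiftability condition to every symmetrizable $A$, solved it in affine type, and obtained from it the multiplicity-free modules related to $q$-oscillators. In indefinite type there are results on special classes, such as the modules that are free of rank one over the Cartan subalgebra \cite{CTZ}, but we know of no published structure theorem.

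We ask whether the Fernando--Futorny theorem survives in indefinite type. Integrable modules have to be set aside, because the adjoint module is already a counterexample. Call a module \emph{standard} if, up to an automorphism of $U$, it is the simple quotient of a module induced from a cuspidal module over a Levi subalgebra of finite type. For $U(\g)$ the standard modules are thus described by Mathieu's classification. We first prove that a non-integrable simple module is standard if and only if its multiplicities grow at most exponentially, and if and only if its weights lie in a half-space (Theorem \ref{thm:standard}).

Our main result is that the growth condition cannot be removed (Theorem \ref{thm:exotic}). Non-standard modules exist whenever the Dynkin diagram, after deletion of a subdiagram of finite type, consists of two parts with $a_{ij}a_{ji}>4$ for all $i$ in one part and $j$ in the other. This covers all hyperbolic matrices of rank two. For Lorentzian matrices the condition is also necessary (Theorem \ref{thm:lorentz}). We do not classify the non-standard modules, and we do not settle necessity in other signatures.

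The new modules are built one weight space at a time, inside a wedge whose sides slowly rotate. Each step is unobstructed because the root spaces in a sufficiently thin sector span a \emph{free} Lie algebra, and the analogous subalgebra of $U_q(\g)$ is free too (Theorem \ref{thm:free}). For a single ray of roots of $\g$ this is a result of Kac \cite[Corollary 9.12]{Kac}. Our proof for sectors uses the canonical basis, even in the classical case.

Several tools come from earlier work. The division of roots into injective and locally nilpotent ones is from \cite{Fer,DMP}. The slope decomposition of $U^+$ is a form of Harder--Narasimhan theory, see \cite{Rei,BKT,TW,Neg}. For the imaginary cone and limit roots see \cite{Kac,DHR}. The argument of Lemma \ref{lem:connected} is the usual one for ends of Coxeter groups (cf.\ \cite{Dav}).

Section \ref{sec:pre} collects facts on imaginary roots and slopes. The theorems are stated in Section \ref{sec:main}. Section \ref{sec:standard} characterizes the standard modules, and Section \ref{sec:exotic} constructs the non-standard ones. Freeness of thin sectors is proved in Appendix \ref{app}.

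\textsc{Conventions}. From now on $A=(a_{ij})_{i,j\in I}$ is of indefinite type. We call $U=U(\g)$ the \emph{classical case} and $U=U_q(\g)$ the \emph{quantum case}. The interior of a set $X$ is $X^\circ$. A lattice vector is \emph{primitive} if its coordinates are coprime.

\section{Preliminaries and notations}\label{sec:pre}

\subsection{The imaginary cone}
We follow \cite{Kac}. Let $Q=\bigoplus\Z\alpha_i$ and $V=\R\otimes Q$, and let $Q_+$, $V_+$ consist of the vectors with nonnegative coordinates. The invariant form is $(\alpha_i,\alpha_j)=d_ia_{ij}$ with $d_i\in\Z_{>0}$, and $W$ is the Weyl group. We write $\hgt\xi$ for the sum of the coordinates of $\xi$, $|\xi|$ for the sum of their absolute values, and $\mult\beta=\dim\g_\beta$. Fix $\gamma_0\in Q$ with positive coordinates and $(\gamma_0,\alpha_i)<0$ for all $i$ \cite[Theorem 4.3]{Kac}. Put
\[Z=\bigcap_{w\in W}wV_+ .\]
Let $\Lambda$ be the set of accumulation points of the vectors $\beta/\hgt\beta$, where $\beta$ is a positive real root. It is a nonempty compact set of isotropic vectors, and $W$ permutes the rays through its points.

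\begin{lemma}\label{lem:cone}
\begin{enumerate}[\rm (1)]
\item The positive imaginary roots lie in $Z$, every element of $Q\cap Z^\circ$ is an imaginary root, and $\gamma_0\in Z^\circ$.
\item The form is $\le0$ on $Z\times Z$ and $<0$ on $Z^\circ\times(Z\setminus0)$.
\item We have $\gamma_0+\beta\in Z$ for every positive real root $\beta$.
\item $Z$ is the convex cone spanned by $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w=s_{i_1}\cdots s_{i_l}$ be reduced and $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. Then $w\xi=\xi-\sum_k\langle\xi,\alpha_{i_k}^\vee\rangle\beta_k$. So $Z$ contains all antidominant vectors of $V_+$, and $\gamma_0\in Z^\circ$. If $\beta>0$ and $w\beta<0$, then $-w\beta$ is one of the $\beta_k$, which gives (3).

A conjugate of minimal height of an element of $Q\cap Z$ is antidominant. This gives (1), by \cite[Theorem 5.4]{Kac}, and the first half of (2). For $0\ne\xi\in Z$ the linear form $(\cdot,\xi)$ is negative at $\gamma_0$, hence on all of $Z^\circ$.

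Each $w$ makes only finitely many positive roots negative, so $\Lambda\subset Z$. A linear form that is positive on $\Lambda$ is negative on only finitely many positive real roots. It is therefore conjugate to a form that is nonnegative on $V_+$, so it is nonnegative on $Z$. This proves (4).
\end{proof}

We use two results on root spaces. If $\alpha\neq\beta$ are roots and $(\alpha,\beta)<0$, then $[u,u']\ne0$ for all nonzero $u\in\g_\alpha$, $u'\in\g_\beta$ \cite[Theorem A]{Mar}. Hence
\begin{equation}\label{eq:mono}
\mult(\alpha+\beta)\ge\max(\mult\alpha,\mult\beta)
\end{equation}
for $\alpha\in Q\cap Z^\circ$ and any positive imaginary root $\beta\ne\alpha$. Next, let $\eta$ be a positive imaginary root. If $(\eta,\eta)<0$, then $\bigoplus_{k>0}\g_{k\eta}$ is a free Lie algebra. If $(\eta,\eta)=0$, the spaces $\g_{k\eta}$, $k\neq0$, generate an infinite Heisenberg algebra \cite[Corollary 9.12]{Kac}. By Witt's formula,
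\begin{equation}\label{eq:witt}
\liminf_{k\to\infty}\tfrac1k\log\mult(k\beta)\ge\log\mult\beta\qquad(\beta\in Q\cap Z^\circ).
\end{equation}

\begin{lemma}\label{lem:mult}
\begin{enumerate}[\rm (1)]
\item If $\beta_k\in Q\cap Z^\circ$ and $(\beta_k,\beta_k)\to-\infty$, then $\mult\beta_k\to\infty$.
\item Let $\gamma\in Z^\circ$, $\xi_k\in Q$ and $|\xi_k|\to\infty$. Suppose the closed balls of radius $2$ about the $\xi_k$ lie in $\gamma+Z$. Then these balls contain vectors $n_k\beta_k$ with $n_k\in\Z_{>0}$, $\beta_k$ primitive and $(\beta_k,\beta_k)\to-\infty$.
\item If $\xi\in Z^\circ$ and $t_k\to\infty$, there are primitive $\beta_k$ with $\beta_k/t_k\to\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) It suffices to show that the multiplicities are unbounded. We may assume that the $\beta_k$ lie in the monoid $\Gamma$ of antidominant elements of $Q_+$, which is generated by finitely many imaginary roots. On a subsequence, $\beta_k\in\beta_1+n_k\eta+\Gamma$ with $\eta$ a generator and $n_k\to\infty$. By \eqref{eq:mono} it is enough that $\mult(\beta_1+n\eta)$ be unbounded. If $(\eta,\eta)<0$, this follows from \eqref{eq:mono} and freeness. If $(\eta,\eta)=0$, the Heisenberg algebra acts on $\bigoplus_n\g_{\beta_1+n\eta}$ with central charge $(\beta_1,\eta)\ne0$, and $n$ is bounded below. So this space contains a Fock module.

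(2) Let $m$ be the largest coordinate of $\xi_k$, and $j$ the index of another coordinate. For $s=0,1,2$ take the greatest common divisor of the coordinates of $\xi_k+s\alpha_j$. The product of these three numbers divides $2m$, so one of them is at most $(2m)^{1/3}$. The corresponding vector $\xi$ satisfies $(\xi,\xi)\le(\gamma,\xi)\le-cm$ with $c>0$ fixed. Its primitive part has square length at most $-cm(2m)^{-2/3}$.

(3) Take for one coordinate a prime asymptotic to the corresponding coordinate of $t_k\xi$. Round the other coordinates so that one of them is not divisible by this prime.
\end{proof}

\subsection{Quantum groups}
Let $\f$ be Lusztig's algebra over $\mathbb Q(v)$ \cite[Chapter 1]{Lus}. It has a coassociative map $r:\f\to\f\otimes\f$ and a nondegenerate symmetric form with $(u,u'u'')=(r(u),u'\otimes u'')$. The map $r$ is multiplicative for the product
\[(u_1\otimes u_2)(u_1'\otimes u_2')=v^{(\eta,\eta')}u_1u_1'\otimes u_2u_2'\qquad(u_2\in\f_\eta,\ u_1'\in\f_{\eta'}).\]

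The algebra $U_q(\g)=U^-\otimes U^0\otimes U^+$ has the usual generators $X_i^\pm$, and $U^\pm$ are copies of the specialization at $v=q$ of Lusztig's integral form of $\f$. The Cartan part $U^0$ contains $K_\beta=\prod K_i^{b_i}$ for $\beta=\sum b_i\alpha_i$, and is large enough that $Q$ embeds in its group of characters. We have $\dim U^+_\beta=\dim U(\n_+)_\beta$. By Tanisaki \cite{Tan}, the form on $U^+$ is nondegenerate for every $q$ that is not a root of unity. Put $H_\beta=K_\beta-K_\beta^{-1}$.

In the classical case $X_i^\pm$ are the Chevalley generators, $U^0=U(\mathfrak h)$ and $H_\beta=\sum b_id_i\alpha_i^\vee$. Here $U^+=U(\n_+)$ is the specialization at $v=1$ \cite[33.1]{Lus}. In both cases $U$ has the Chevalley involution $\omega$ and the braid automorphisms $T_i$. They act on degrees by $-1$ and $s_i$ respectively.

\subsection{Slope decompositions}
Fix a linear form $\tau$ on $V$. The \emph{slope} of $\beta\in Q_+\setminus0$ is $\tau(\beta)/\hgt\beta$. Let $\n_s$ be the sum of the positive root spaces of slope $s$. In the classical case put $P_\beta=U(\n_s)_\beta$, where $s$ is the slope of $\beta$.

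In the quantum case, and for $\f$, call $\eta$ a \emph{left factor} of $u$ if $r(u)$ has a nonzero component whose first tensor factor has degree $\eta$. \emph{Right factors} are defined likewise. Let $P_\beta$ be the space of those $u\in U^+_\beta$ whose nonzero left factors have slope at most that of $\beta$. Equivalently, their nonzero right factors have slope at least that of $\beta$.

A \emph{type} is a sequence $\pi=(\gamma_1,\dots,\gamma_k)$ in $Q_+\setminus0$ with strictly decreasing slopes. Put $U^+_\pi=P_{\gamma_1}\cdots P_{\gamma_k}$.

\begin{lemma}\label{lem:HN}
Multiplication $\bigoplus_\pi P_{\gamma_1}\otimes\cdots\otimes P_{\gamma_k}\to U^+$ is bijective, and $\dim P_\beta=\dim U(\n_s)_\beta$. In the quantum case, and for $\f$, it is an isometry from the orthogonal direct sum.
\end{lemma}
\begin{proof}
The classical case is the PBW theorem. Otherwise, let $u=u_1\cdots u_k$ and $u'=u'_1\cdots u'_l$ have types $(\gamma_i)$ and $(\gamma_i')$. A left factor of $u$ is a sum of left factors of the $u_i$. So its slope is at most that of $\gamma_1$, with equality only if it comes from $u_1$ alone. If $(u,u')\ne0$, then $\gamma_1'$ is a left factor of $u$ and $\gamma_1$ is one of $u'$. Hence $\gamma_1=\gamma_1'$ and $(u,u')=(u_1,u_1')(u_2\cdots u_k,u_2'\cdots u_l')$. Thus the map is isometric.

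Assume bijectivity in heights below $\hgt\beta$. The form is then nondegenerate on each $P_\eta$ of smaller height, and hence on the sum of the $U_\pi^+\subset U_\beta^+$ with $k\ge2$. It remains to see that an element $u\in U_\beta^+\setminus P_\beta$ is not orthogonal to this sum. Among the left factors of $u$ of maximal slope, choose $\eta$ of maximal height. By coassociativity, the corresponding component of $r(u)$ lies in $P_\eta\otimes Y$, where all nonzero left factors of elements of $Y$ have smaller slope than $\eta$. This component pairs nontrivially with some $u_1\otimes u'$, where $u_1\in P_\eta$ and $u'\in U_\pi^+$. Then $(\eta,\pi)$ is a type and $(u,u_1u')\neq0$.

The dimension formula follows because the Hilbert series of $U^+$ factors uniquely by slopes.
\end{proof}

Put $P_{-\beta}=\omega(P_\beta)$ and $P_0=\C$. A \emph{step} is an element of some $P_\beta$ with $\beta\in\pm Q_+\setminus0$. For $\beta\in V$ write $\bar\beta=(\hgt\beta,\tau(\beta))\in\R^2$.

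\begin{lemma}\label{lem:rel}
Let $u\in P_\beta$ and $u'\in P_{\beta'}$ be steps.
\begin{enumerate}[\rm (1)]
\item If $\bar\beta,\bar\beta'$ lie on the same ray, then $uu'\in P_{\beta+\beta'}$.
\item If they are linearly independent, then for some $c\ne0$ the element $uu'-cu'u$ is a $U^0$-linear combination of products of steps. In each product all projected degrees lie in the cone spanned by $\bar\beta,\bar\beta'$, and at least one lies in its interior.
\item If they lie on opposite rays and $\beta\in Q_+$, then $uu'-u'u\in\sum_\eta U^0P_{\beta'+\eta}P_{\beta-\eta}$. Here $\eta$ has the slope of $\beta$, and $0<\eta\le\beta$, $\eta\le-\beta'$.
\item If $\beta$ is a primitive positive root, there are $e_a\in U^+_\beta$ and $f_a\in U^-_{-\beta}$, $1\le a\le\mult\beta$, with $[e_a,f_b]=\delta_{ab}H_\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the classical case use the PBW theorem and the invariant form. Consider the quantum case, where (1) is clear.

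Let $\beta,\beta'\in Q_+$ have slopes $s<s'$. The left factors of $uu'$ have slope $\le s'$, and its right factors have slope $\ge s$. So only types with slopes in $[s,s']$ occur in $uu'$. Pairing with $P_{\beta'}P_\beta$ shows that the component of type $(\beta',\beta)$ is $q^{(\beta,\beta')}u'u$. Together with $\omega$, this proves (2) for degrees of equal sign.

Now let $\beta\in Q_+$ and $u'=\omega(z)$, with $z\in P_\gamma$ and $\gamma\in Q_+$. Write $(r\otimes1)r(u)=\sum u_1\otimes u_2\otimes u_3$, and similarly for $z$. By \cite[Proposition 3.1.7]{Lus},
\begin{equation}\label{eq:double}
u\,\omega(z)=\sum(u_1,z_3)\{u_3,z_1\}\,K\,\omega(z_2)u_2 .
\end{equation}
Here $\{\ ,\ \}$ is a second graded pairing, each $K$ is an invertible monomial in $U^0$ depending only on the degrees, and the term with $u_1=u_3=1$ is $\omega(z)u$.

Let $s,s'$ be the slopes of $\beta,\gamma$. If $s>s'$, then only $u_3=z_1=1$ contributes. So $u_2$ involves only slopes $\ge s$, and $z_2$ only slopes $\le s'$. These steps lie in the cone spanned by $\bar\beta$ and $-\bar\gamma$. They all lie on its boundary only if $u_1=1$. The case $s<s'$ is symmetric. If $s=s'$, all factors that contribute have slope $s$, which gives (3).

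For (4) choose $\tau$ with $Q\cap\ker\tau=\Z\beta$. Then $\dim P_\beta=\mult\beta$. For $u,z\in P_\beta$, formula \eqref{eq:double} expresses $[u,\omega(z)]$ through $K_\beta$ and $K_\beta^{-1}$, and one coefficient is a fixed nonzero multiple of $(u,z)$. The counit shows that the two coefficients are opposite. Now take dual bases.
\end{proof}

\section{Weight modules with finite multiplicities}\label{sec:main}

\subsection{The main theorems}
A \emph{finite weight module} is a $U$-module that is a direct sum of finite-dimensional $U^0$-eigenspaces. If its weights lie in one coset $\lambda+Q$, as they do for a simple module $M$, we write $M_\mu$ for the space of weight $\lambda+\mu$. We also put $d(\mu)=\dim M_\mu$ and $\supp M=\{\mu\in Q\mid d(\mu)>0\}$. The module is \emph{integrable} if all $X_i^\pm$ act locally nilpotently, and \emph{dense} if $\supp M=Q$.

Let $J\subset I$ be of finite type, possibly empty or disconnected. Let $U_J$ be generated by $U^0$ and the $X_j^\pm$, $j\in J$. A simple finite weight $U_J$-module $N$ is \emph{cuspidal} if these $X_j^\pm$ act injectively. Let the $X_i^+$, $i\notin J$, act on $N$ by zero. The induced $U$-module has a unique simple quotient, which we denote by $L_J(N)$.

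\begin{definition}
A module is \emph{standard} if it is a twist of some $L_J(N)$, with $N$ cuspidal, by an element of the group generated by $\omega$ and the $T_i$.

A \emph{cut} of $A$ is a partition $I=I_1\sqcup I_0\sqcup I_2$ such that $I_1$ and $I_2$ are nonempty, $I_0$ is empty or of finite type, and $a_{ij}a_{ji}>4$ for all $i\in I_1$, $j\in I_2$.
\end{definition}

\begin{theorem}\label{thm:standard}
Standard modules are finite weight modules. For a non-integrable simple finite weight module $M$ the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $M$ is standard;
\item there is $c>0$ with $d(\mu)\le e^{c(1+|\mu|)}$ for all $\mu$;
\item some nonzero linear form on $V$ is bounded above on $\supp M$.
\end{enumerate}
\end{theorem}

Call $\lambda$ \emph{non-integral} if for some $i$ we have $\lambda(\alpha_i^\vee)\notin\Z$, respectively $\lambda(K_i)\notin\pm q^{d_i\Z}$. No nonzero module with weights in $\lambda+Q$ is then integrable.

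\begin{theorem}\label{thm:exotic}
Suppose that $A$ has a cut. For every non-integral $\lambda$ there is a simple finite weight module with weights in $\lambda+Q$ that is neither standard nor dense.
\end{theorem}

By Theorem \ref{thm:standard}, the weights of such a module lie in no half-space. So it is not induced from the parabolic subalgebra attached to any nonzero linear form on $V$.

\begin{theorem}\label{thm:lorentz}
Suppose that the form on $V$ has signature $(|I|-1,1)$. Then all non-integrable simple finite weight modules are standard if and only if $A$ has no cut.
\end{theorem}

For instance, a hyperbolic matrix has a cut exactly when its rank is two.

\subsection{Injective roots}
Until the end of Section \ref{sec:standard}, $M$ is a non-integrable simple finite weight module. Let $\cI$ be the set of real roots $\alpha$ such that some ray $\mu+\Z_{\ge0}\alpha$ meets $\supp M$ infinitely often. Let $C$ be the convex cone spanned by $\cI$. For a real root $\alpha$, let $X_\alpha,X_{-\alpha}$ be root vectors obtained from some pair $X_i^+,X_i^-$ by braid automorphisms.

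\begin{lemma}\label{lem:shadow}
\begin{enumerate}[\rm (1)]
\item If $\alpha\in\cI$, then $X_\alpha$ is injective on $M$, so $d(\mu+\alpha)\ge d(\mu)$. Otherwise $X_\alpha$ is locally nilpotent.
\item If $\pm\alpha\notin\cI$, then $s_\alpha\cI=\cI$.
\item $C$ has nonempty interior, and $\Lambda\subset\overline C\cup-\overline C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the Serre relations, the vectors killed by a power of $X_\alpha$ form a submodule. So $X_\alpha$ is injective or locally nilpotent, and in the first case $\alpha\in\cI$. Suppose it is locally nilpotent and $\alpha\in\cI$. Then for some $\mu$ and infinitely many $n$ there is $0\ne m_n\in M_{\mu+n\alpha}$ with $X_\alpha m_n=0$. For large $n$, the rank one relations show that $X_{-\alpha}^nm_n\in M_\mu$ is killed by $X_\alpha^{n+1}$ but not by $X_\alpha^n$. These vectors are linearly independent, a contradiction.

(2) Here $M$ is a sum of finite-dimensional modules over the rank one subalgebra of $\alpha$. So $\supp M$ is stable under an affine reflection with linear part $s_\alpha$.

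(3) The set $\cI$ is nonempty, and its span is $W$-stable by (2). As $A$ is indecomposable, the span is $V$. Let $\xi=\lim\beta_k/\hgt\beta_k\in\Lambda$. If $\beta_k$ or $-\beta_k$ lies in $\cI$ infinitely often, we are done. Otherwise choose $\alpha\in\cI$ with $(\alpha,\xi)\ne0$. By (2), $s_{\beta_k}\alpha/(\hgt\beta_k)^2\in C$ for large $k$, and a subsequence of these vectors tends to a nonzero multiple of $\xi$.
\end{proof}

\section{Standard modules}\label{sec:standard}

\subsection{Multiplicities along imaginary roots}
Let $D$ be the union of the open cones in $V\setminus0$ that meet $\supp M$ in a finite set. Fix a set $\Sigma$ consisting of $0$ and a basis of $V$ taken from $\cI$. Call $\beta\in Q\cap Z^\circ$ \emph{regular} if it is primitive and $2(\alpha,\beta)\notin(\beta,\beta)\Z$ for some $\alpha\in\Sigma$.

Every primitive $\beta\in Z^\circ$ with $|(\beta,\beta)|$ large enough is regular. To see this, let $m$ be the index of $\Z\Sigma$ in $Q$, let $m'$ be the absolute discriminant of $Q$ modulo its radical, and put $g=\gcd_i(\alpha_i,\beta)$. The vector $\beta/g$ lies in the dual lattice, so $g^2\le m'|(\beta,\beta)|$. If $\beta$ is not regular, then $(\beta,\beta)$ divides $2mg$, and hence $|(\beta,\beta)|\le4m^2m'$.

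\begin{lemma}\label{lem:rank}
Let $\beta$ be regular and $\mu\in Q$. There is $\alpha\in\Sigma$ such that for all $\nu\in\mu+\alpha+\Z\beta$:
\begin{enumerate}[\rm (1)]
\item if $d(\nu)>0$, then $\mult\beta\le d(\nu+\beta)+d(\nu-\beta)$;
\item if $\sigma\in\{\pm1\}$ and $\sigma\beta\in D$, then $d(\nu+\sigma\beta)\le d(\nu)$.
\end{enumerate}
Moreover $-C^\circ\setminus0\subset D$.
\end{lemma}
\begin{proof}
Put $b=(\beta,\beta)$. By regularity we can choose $\alpha$ so that, on $M_{\mu+\alpha}$, the value of $2H_\beta$ is not in $b\Z$ (classical case), or the value of $K_\beta^2$ is not in $q^{b\Z}$ (quantum case). The same then holds on $M_\nu$. In particular $H_\beta$ acts there by a scalar $h\neq0$. Take $e_a,f_a$ from Lemma \ref{lem:rel}(4).

(1) Choose $m\in M_\nu$ and $\phi\in M_\nu^*$ with $\phi(m)=1$. The matrices $\phi(e_af_{a'}m)$ and $\phi(f_{a'}e_am)$ have ranks at most $d(\nu-\beta)$ and $d(\nu+\beta)$. Their difference is $h$ times the identity.

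(2) Let $\sigma=1$; the other case is symmetric. Then $e_1$ is locally nilpotent. A nonzero vector on our line killed by $f_1$ would generate a finite-dimensional module under $e_1$ and $f_1$. The choice of $\alpha$ excludes this, so $f_1$ is injective on the line.

Finally, a nonzero point of $-C^\circ$ is interior to $-C_0$, where $C_0$ is the cone spanned by a finite subset of $\cI$. By Lemma \ref{lem:shadow}(1), $d$ is bounded on $-C_0$, say by $n$. Apply (1) with a regular $\beta$ of multiplicity greater than $2n$. It shows that $\supp M\cap-C_0$ stays within bounded distance of the complement of $-C_0$.
\end{proof}

\begin{proposition}\label{prop:finite}
For $\sigma=\pm$, let $Z_\sigma$ denote a closed convex subcone of $Z$ with nonempty interior such that $\sigma Z_\sigma^\circ\subset D$.
\begin{enumerate}[\rm (1)]
\item Every translate of $\sigma Z_\sigma$ meets $\supp M$ in a finite set.
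\item If such cones are given for both signs, then $Z_+\cap Z_-=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Suppose not. By Lemma \ref{lem:mult}(2), $\supp M$ contains points $\nu+\sigma n_k\beta_k$, with $\nu\in Q$ fixed, $n_k\ge1$, $\beta_k\in Z_\sigma^\circ$ regular, and $\mult\beta_k\to\infty$. Take $\alpha\in\Sigma$ for $\nu$ and $\beta_k$ as in Lemma \ref{lem:rank}. Then $\nu+\alpha+\sigma n_k\beta_k$ lies in $\supp M$. By part (2) of that lemma, so does $\nu+\alpha+\sigma\beta_k$. The two parts together give $\mult\beta_k\le2d(\nu+\alpha)$, a contradiction.

(2) Let $0\ne\xi\in Z_+\cap Z_-$. By (1), only finitely many points of $\supp M$ lie within any given distance of $\R\xi$. Lemma \ref{lem:mult}(2) provides regular roots $\beta_k$ tending to infinity within bounded distance of $\R_{\ge0}\xi$. This contradicts Lemma \ref{lem:rank}(1), applied to a fixed $\mu\in\supp M$.
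\end{proof}

\subsection{Proof of Theorem \ref{thm:standard}}
For $J\subset I$, the \emph{level} of a vector is the sum of its coordinates outside $J$.

\begin{proposition}\label{prop:std}
If $Z^\circ\subset D$ or $-Z^\circ\subset D$, then $M$ is standard.
\end{proposition}
\begin{proof}
Twisting by $\omega$, assume $Z^\circ\subset D$. Then $\supp M$ meets each translate of $Z$ in a finite set. By Lemma \ref{lem:cone}(3),
\begin{equation}\label{eq:smooth}
\text{for each $\nu$, only finitely many real roots $\beta>0$ satisfy }\nu+\beta\in\supp M .
\end{equation}
So $\cI$ contains only finitely many positive roots. Twist by braid automorphisms to make their number minimal. Then $\alpha_i\in\cI$ implies $-\alpha_i\in\cI$. Put $J=\{i\mid\alpha_i\in\cI\}$ and $B=\{i\mid-\alpha_i\notin\cI\}$. All real roots supported on $J$ lie in $\cI$, so $J$ is of finite type. The operators $X_i^\pm$, $i\in B$, are locally nilpotent. Thus each $\nu\in Q$ determines an integral weight for the subdiagram $B$; in the quantum case we ignore the signs of the eigenvalues of the $K_i$.

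Fix $\mu\in\supp M$, and let $Q_B^+$ consist of the elements of $Q_+$ supported on $B$. We claim that $X=\supp M\cap(\mu+Q_B^+)$ is finite. By \eqref{eq:smooth} and the rank one theory, each point of $X$ is negative on only finitely many positive real coroots of $B$. Simple reflections therefore raise it to a $B$-dominant point of $X$. If $X$ is infinite, it thus has infinitely many $B$-dominant points. Among them we find $\nu$ and distinct points $\nu+\eta_k$, with $\eta_k\in Q_B^+$ itself $B$-dominant. By \cite[Theorem 4.3]{Kac}, $\eta_k=\eta_k'+\eta_k''$. Here $\eta_k'\in Z$ is a sum of null roots of affine components of $B$, and $\eta''_k$ is supported on the union $B''$ of the components of finite type.

If $\nu'$ is $B''$-dominant, $\eta\in Q_{B''}^+$ and $\nu'+\eta\in\supp M$, then $\nu'\in\supp M$. Indeed, we can subtract a simple root $\alpha_j$ with $(\eta,\alpha_j)>0$, and repeat. Hence $\nu+\eta_k'\in\supp M\cap(\nu+Z)$, and we may assume that $\eta_k'=\eta'$ is constant. Then $\eta_k''$ is unbounded on some component of $B''$. Let $\vartheta$ be the highest root of this component. Since $\eta_k''$ is dominant, for each $n$ we have $\eta_k''\ge n\vartheta$ for some $k$. So $\nu+\eta'+n\vartheta\in\supp M$ for all $n$, that is, $\vartheta\in\cI$. This contradicts Lemma \ref{lem:shadow}(2) and proves the claim.

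Let $\mu+\eta+\sum_{i\notin B}n_i\alpha_i\in\supp M$, with $\eta\in Q_B^+$ and $n_i\ge0$. Since $-\alpha_i\in\cI$ for $i\notin B$, the points $\mu+\eta$ and $\mu+\eta+n_i\alpha_i$ lie in $\supp M$. So $\eta$ is bounded, and so are the $n_i$ with $i\notin J$. As $M=U^-U^+M_\mu$, the level is bounded above on $\supp M$. The part $N$ of maximal level is killed by the $X_i^+$, $i\notin J$. It is a simple $U_J$-module by the triangular decomposition, and it is cuspidal by the choice of $J$. Thus $M\cong L_J(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:standard}]
Apply Lemma \ref{lem:HN} with $\tau$ equal to the level. It shows that the part of $L_J(N)$ lying $k$ levels below $N$ is $Y_kN$. Here $Y_k\subset U^-$ is graded and has the dimension of the level $k$ part of $U(\mathfrak u)$, where $\mathfrak u$ is the sum of the root spaces of positive level. Since $J$ is of finite type, $\mathfrak u$ is generated by its finite-dimensional part of level one. So $\dim Y_k$ grows at most exponentially. The multiplicities of $N$ are constant. Hence standard modules are finite weight modules and satisfy (b) and (c).

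(c)$\Rightarrow$(a). Let $\theta\neq0$ be bounded above on $\supp M$, so that $\{\theta>0\}\subset D$. If $\theta$ took both signs on $Z$, the cones $Z\cap\{\pm\theta\ge0\}$ would contradict Proposition \ref{prop:finite}(2). So Proposition \ref{prop:std} applies.

(b)$\Rightarrow$(a). Let $G$ be the closure of $(-C)\cup(D\cap Z^\circ)$. We claim that
\begin{equation}\label{eq:growth}
\varepsilon\log\mult\beta\le2c\dist(\xi,G)
\end{equation}
whenever $\xi\in Z^\circ\setminus D$, $\beta\in Q\cap Z^\circ$, $\varepsilon>0$ and $\xi-\varepsilon\beta\in Z^\circ$.

Choose $\mu_k\in\supp M$ and $t_k\to\infty$ with $\mu_k/t_k\to\xi$. By Lemma \ref{lem:mult}(3) there are regular $\beta_k$ with $\beta_k/t_k\to\xi$. After moving each $\mu_k$ by an element of $\Sigma$, we have
\[\mult\beta_k\le d(\mu_k-\beta_k)+d(\mu_k+\beta_k).\]
By \eqref{eq:mono} and \eqref{eq:witt}, $\log\mult\beta_k\ge\varepsilon t_k\log\mult\beta-o(t_k)$. The first term on the right is at most $e^{o(t_k)}$. To bound the second, let $\eta$ be a sum of elements of $-\cI$, or a regular root in $D$. Lemmas \ref{lem:shadow}(1) and \ref{lem:rank}(2) give $d(\nu)\le\max_{\alpha\in\Sigma}d(\nu+\alpha-n\eta)$ for all $\nu$ and all $n\ge0$. So for $\zeta\in\R_{>0}\eta$ the second term is at most $\exp(2ct_k|\xi-\zeta|+o(t_k))$. Such $\zeta$ are dense in $G$, and \eqref{eq:growth} follows.

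By Lemma \ref{lem:shadow}(3) we may assume, after a twist by $\omega$, that some $\xi_0\in\Lambda$ lies in $-\overline C\subset G$. By Lemma \ref{lem:mult} there are roots $\beta\in Z^\circ$ of arbitrarily large multiplicity within a fixed distance of $\R_{\ge0}\xi_0$. Inequality \eqref{eq:growth}, with $\xi=\beta$ and $\varepsilon=1/2$, forces some of them to lie in $D$. So the open set $D\cap Z^\circ$ is nonempty. It is also closed in $Z^\circ$, by \eqref{eq:growth} with $\mult\beta\ge2$ and $\varepsilon$ small. Hence $Z^\circ\subset D$, and Proposition \ref{prop:std} applies.
\end{proof}

\subsection{Lorentzian matrices without a cut}
In this subsection the signature is $(|I|-1,1)$ and $A$ has no cut. Orthogonal isotropic vectors are then proportional.

\begin{lemma}\label{lem:connected}
The set $\Lambda$ is connected.
\end{lemma}
\begin{proof}
Put $p(w)=w\gamma_0/\hgt(w\gamma_0)$. Suppose that $l(w_k)\to\infty$ and $p(w_k)\to\xi$. If $\eta\in V$ and $|w_k\eta|\to\infty$, every limit direction of $w_k\eta$ is isotropic and orthogonal to $\xi$, hence proportional to $\xi$. Taking for $\eta$ a suitable simple root, on a subsequence, gives $\xi\in\Lambda$. Taking $\eta=s_j\gamma_0$ gives $p(w_ks_j)\to\xi$. Conversely, $\lim\beta_k/\hgt\beta_k=\lim p(s_{\beta_k})$ for any point of $\Lambda$.

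Suppose that $\Lambda$ is a disjoint union of two nonempty closed sets. Colour $w$ by the set nearer to $p(w)$. For large $n$, elements $w,ws_j$ of length $>n$ have the same colour, and both colours occur in lengths $>n$. If $a_{jk}a_{kj}=4$, with null root $\eta$, then $(wu\gamma_0,w\eta)$ does not depend on $u\in\langle s_j,s_k\rangle$. So $p(wu)$ converges as $l(u)\to\infty$, and all but finitely many elements of $w\langle s_j,s_k\rangle$ have one colour.

Add to the Cayley graph an edge between any two elements of length $>n$ and equal colour. Join two elements of length $>n$ and different colours by a path without backtracking. A vertex $w$ of minimal length on it has $l(w)\le n$, and its neighbours $ws_j,ws_k$ are longer. The descent set of $w$ is of finite type. Since there is no cut, $j$ and $k$ are joined outside this set by a chain whose consecutive members $i,i'$ satisfy $a_{ii'}a_{i'i}\le4$. Now $w$ is the shortest element of $w\langle s_i,s_{i'}\rangle$. We can pass from $ws_i$ to $ws_{i'}$ through the other elements of this coset, using an added edge if the coset is infinite. Thus $w$ can be replaced by longer vertices. Repeating this removes all vertices of length $\le n$, a contradiction.
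\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lorentz}]
One direction is Theorem \ref{thm:exotic}, which is proved in the next section. For the other, put $Z_\pm=Z\cap\mp\overline C$. These two cones cover $\Lambda$. If one of them contains $\Lambda$, it equals $Z$, and $M$ is standard by Lemma \ref{lem:rank} and Proposition \ref{prop:std}.

Otherwise each contains a neighbourhood in $\Lambda$ of some point $\xi=\lim\beta_k/\hgt\beta_k$. Since $\Lambda$ is connected and spans $V$, there is a basis $(\eta_j)$ in $\Lambda\setminus\{\xi\}$. The rays through the $s_{\beta_k}\eta_j$ tend to the ray through $\xi$. Thus the neighbourhood spans $V$, and $Z_\pm$ have nonempty interiors. Proposition \ref{prop:finite}(2) gives $Z_+\cap Z_-=0$, contrary to Lemma \ref{lem:connected}.
\end{proof}

\section{Construction of non-standard modules}\label{sec:exotic}
In this section $A$ has a cut $I=I_1\sqcup I_0\sqcup I_2$.

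\subsection{Thin sectors}
\begin{lemma}\label{lem:tau}
There are a rational linear form $\tau$ and numbers $\delta_0,\varepsilon>0$ with the following properties. The form $\tau$ takes both signs on $Z$, satisfies $|\tau(\alpha_i)|\le1/2$, and
\begin{equation}\label{eq:neg}
(\beta,\beta')\le-\varepsilon\hgt\beta\,\hgt\beta'
\end{equation}
for all positive roots $\beta,\beta'$ with slopes in $[-\delta_0,\delta_0]$. In particular no real root has such a slope.
\end{lemma}
\begin{proof}
Put $l_i=(\alpha_i,\alpha_i)^{1/2}$. Let $\tau_0(\alpha_i)$ be $l_i$, $0$, $-l_i$ for $i$ in $I_1$, $I_0$, $I_2$ respectively. For $i\in I_1$ and $j\in I_2$ we have $(\alpha_i,\alpha_j)<-l_il_j$. So the vectors of $\R\alpha_i+\R\alpha_j$ near $\alpha_i/l_i+\alpha_j/l_j$ are antidominant, and $\tau_0$ takes both signs on $Z$.

Let $\xi,\xi'\in Z\cap\ker\tau_0$ be nonzero, with parts $\xi_k,\xi_k'$ supported on $I_k$. The finite Weyl group of $I_0$ preserves $\tau_0$, so we may assume $(\xi,\alpha_i)\le0$ for $i\in I_0$. No nonzero vector of $Z$ is supported on $I_0$. Hence $h=\tau_0(\xi_1)=-\tau_0(\xi_2)$ is positive, and so is the analogous number $h'$. Then
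\[(\xi,\xi')\le(\xi,\xi_1'+\xi_2')\le(\xi_1+\xi_2,\xi_1'+\xi_2')<hh'+hh'-hh'-hh'=0 .\]
By compactness, the form is $\le-\varepsilon$ on $O\times O$ for some $\varepsilon>0$ and some neighbourhood $O$ of $Z\cap\ker\tau_0\cap\{\hgt=1\}$. The normalized positive roots accumulate only in $Z$, and the imaginary ones lie in $Z$. So those on which $|\tau_0|$ is small enough lie in $O$, apart from finitely many real roots. Choose a rational $\tau$ near $\tau_0$ that vanishes on none of these exceptions, rescale it, and take $\delta_0$ small.
\end{proof}

We use the slope decomposition for this $\tau$. Given irrational numbers $s_-<s_+$, put
\[x=\tau-s_-\hgt,\qquad y=\tau-s_+\hgt .\]
Every step belongs to one of four classes, according to its degree:
\[\sN:\ x,y>0,\qquad\sS:\ x,y<0,\qquad\sE:\ x>0>y,\qquad\sW:\ x<0<y .\]
The $\sE$-steps are the positive steps with slope in $(s_-,s_+)$, and the $\sW$-steps are their images under $\omega$. Let $E$ be the subalgebra generated by the $\sE$-steps. By Lemma \ref{lem:rel} it is the sum of the $U^+_\pi$ with all slopes in $(s_-,s_+)$.

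\begin{theorem}\label{thm:free}
There is $\delta\in(0,\delta_0)$ such that, whenever $-\delta<s_-<s_+<\delta$, the algebra $E$ is a free associative algebra on homogeneous generators.
\end{theorem}

The proof is in Appendix \ref{app}. Fix such $\delta$ and $s_\pm$. Choose free generators of $E$ that are steps. We call them and their images under $\omega$ \emph{letters}, and we call their products $\sE$-\emph{words} and $\sW$-\emph{words} respectively.

\subsection{The algebra of a wedge}
Fix $\lambda$. Let $\dot U$ be the algebra obtained from $U$ by replacing $U^0$ with idempotents $1_\mu$, $\mu\in Q$, of weight $\lambda+\mu$. Its unital modules are the weight modules with weights in $\lambda+Q$. A \emph{path} is a formal product $u_k\cdots u_11_\mu$ of steps, read from right to left. If $u_j$ has degree $\beta_j$, the \emph{vertices} of the path are $\mu,\mu+\beta_1,\mu+\beta_1+\beta_2,\dots$. Its \emph{length} is $\sum_j(|x(\beta_j)|+|y(\beta_j)|)$. Only finitely many sequences of degrees have length below a given bound.

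Lemma \ref{lem:rel}(1)--(3), applied at $\mu$, gives relations between paths. The \emph{corners} of such a relation are its start $\mu$, its end $\mu+\beta+\beta'$, and the \emph{middle corners} $\mu+\beta$, $\mu+\beta'$. In (2) and (3), call the terms other than $uu'$ and $u'u$ \emph{lower terms}. After projection to $\R^2$, a lower term stays in the convex hull of the corners, avoids the middle corners, and has smaller Euclidean length than $uu'$. Its length in the sense above is at most that of $uu'$, and is smaller if $u$ and $u'$ are in different classes.

A \emph{wedge} is a set
\[T=\{\mu\in Q\mid x(\mu)>x_0,\ y(\mu)>y_0\},\]
where either inequality may also be weak. Let $\cA_T$ be the algebra spanned by the paths in $T$, multilinear in their steps, modulo the relations whose corners lie in $T$.

Choose a basis in each $P_\beta$, and order the rays of $\R^2$. A \emph{monomial} is a product of basis elements lying on distinct rays, taken in this order. Consider an $\sN$-monomial $n$, an $\sE$-word $e$, a $\sW$-word $w$ and an $\sS$-monomial $s$, each possibly empty. A path of \emph{shape} $(\mu;n,e,w,s)$ starts at $\mu$, follows $n$, then a shuffle of the letters of $e$ and $w$, and then $s$. The shape is \emph{admissible} if some such path lies in $T$.

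\begin{lemma}\label{lem:PBW}
Choose one path of each shape. These paths form a basis of $\dot U$. If the paths of admissible shape are chosen in $T$, they form a basis of $\cA_T$. In particular $\cA_T\subset\dot U$.
\end{lemma}
\begin{proof}
A path remains in $T$ if we exchange consecutive steps of one class, move an $\sN$-step earlier, or move an $\sS$-step later. Straightening within a class terminates, since the lower terms have smaller Euclidean length. So every identity in $E$ or $\omega(E)$ holds in $\cA_T$ between points of $T$. It follows that, modulo shorter paths, every path in $T$ is a combination of paths in $T$ having admissible shapes.

A shuffle of $e$ and $w$ is a monotone lattice path in a rectangle. The forms $x$ and $y$ are monotone along each antidiagonal of the rectangle. So if two shuffles lie in $T$, all shuffles between them do, and the two are connected by exchanges inside $T$. They are therefore proportional modulo shorter paths. This shows that the chosen paths span $\cA_T$.

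The same argument applies to $\dot U$. Fix the start, the end and a bound on the length. The resulting finite-dimensional space is spanned by the chosen paths within the bound. By straightening and Lemma \ref{lem:HN}, it also has a basis consisting of the ordered products in $U^-U^+$ within the bound. The two sets have the same cardinality, because the $\sE$-words form a basis of $E$. Hence the chosen paths are linearly independent.
\end{proof}

Let $\cN$, $\cS$, $\cR$, $\cL$ be the subalgebras of $\cA_T$ spanned by the paths with steps in $\sN$, $\sS$, $\sN\cup\sW$, $\sS\cup\sE$ respectively. Thus $\cR$ raises $y$ and $\cL$ lowers it. By the same straightening, the paths $wn$ form a basis of $\cR$, and the paths $se$ form a basis of $\cL$.

\begin{definition}
An $\cA_T$-module $M=\bigoplus_{\mu\in T}M_\mu$ is \emph{good} if it is finite-dimensional, $M$ is a projective left $\cS$-module, and $M^*$ is a projective right $\cN$-module.
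\end{definition}

\subsection{Extension across the boundary}
The projection $\bar Q\subset\R^2$ is a lattice, and each side of a wedge contains at most one of its points.

\begin{proposition}\label{prop:ext}
Let $T$ be a wedge defined by strict inequalities, and let $T'$ be obtained by making one of them weak. Every good $\cA_T$-module $M$ is the part over $T$ of a good $\cA_{T'}$-module.
\end{proposition}

We shall use the following remark. Let $R_0\subset R$ be algebras, and let $Y$ be an $R$-module that is injective over $R_0$. Then, for $R$-modules $X'\subset X$ and any $R_0$-module $X_0$,
\begin{equation}\label{eq:ext}
\text{if $X/X'\cong R\otimes_{R_0}X_0$, every $R$-map $X'\to Y$ extends to $X$.}
\end{equation}
Indeed, an extension of $R\otimes_{R_0}X_0$ by $Y$ admits an $R_0$-linear lift of $X_0$, and this lift induces an $R$-linear splitting.

\begin{proof}
The two sides play symmetric roles, so let $T'$ be given by $x>x_0$, $y\ge y_0$. Then $T'\setminus T$ is empty or is one fibre of $Q\to\bar Q$. Fix $\nu\in T'\setminus T$.

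Choose $y_1$ such that the strip $T_1=T\cap\{y\le y_1\}$ contains $\supp M$. In Steps 1 and 2 we keep only those elements of $\cA_T,\cN,\cS,\cR,\cL$ that start and end in $T_1$. Let $\cL_\nu\subset\dot U$ be the right $\cL$-module spanned by the paths in $T'$ from $T_1$ to $\nu$ with steps in $\sS\cup\sE$. Let $\cR_\nu$ be the left $\cR$-module spanned by the paths in $T'$ from $\nu$ to $T_1$ with steps in $\sN\cup\sW$. Define $\cS_\nu\subset\cL_\nu$ and $\cN_\nu\subset\cR_\nu$ in the same way. Only finitely many letters join $\nu$ to a point of $T_1$, since their lengths are bounded. Put
\[\In_\nu=\cL_\nu\otimes_\cL M,\qquad\Out_\nu=\Hom_\cR(\cR_\nu,M).\]
The space $\In_\nu$ is spanned by the images of the spaces $P_{\nu-\mu}\otimes M_\mu$. So it is finite-dimensional, and it vanishes for all but finitely many $\nu$ in the fibre. The same holds for $\Out_\nu$.

\emph{Step 1. The map $\cS_\nu\otimes_\cS M\to\In_\nu$ is injective, and $\Out_\nu\to\Hom_\cN(\cN_\nu,M)$ is surjective.}

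The two statements are mirror images under duality, and we prove the second. The paths $wn1_\nu$ with $n$ nonempty span a submodule of $\cR_\nu$ isomorphic to $\cR\otimes_\cN\cN_\nu$. So an $\cN$-map $\cN_\nu\to M$ extends to this submodule. The quotient has a basis of nonempty $\sW$-words.

Adjoin the $\sW$-letters $p'$ that start at $\nu$ one at a time, in increasing order of $|x(p')|$. If $u$ is an $\sN$-step, then $up'$ is a combination of paths $wn$. When $n$ is empty we have $|x(w)|<|x(p')|$, so $w$ begins with an earlier letter. Thus $u$ kills the class of $p'$. The successive quotient has as basis the words beginning with $p'$, so it is induced from a one-dimensional $\cN$-module. Since $M$ is injective over $\cN$, we can apply \eqref{eq:ext}.

\emph{Step 2. The action map $\rho:\cA_T\to\End M$ extends to a map of $(\cR,\cL)$-bimodules on $\cB=\cA_T+\cR_\nu\cL_\nu\subset\dot U$.}

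The space $\cR_\nu\cL_\nu$ is spanned by the paths $wn1_\nu se$. If $n$ or $s$ is nonempty, exchanging the two steps at $\nu$ shows that the path lies in $\cA_T$. Otherwise let $p$ be the $\sE$-letter entering $\nu$, and $p'$ the $\sW$-letter leaving it. If the other middle corner of $p'p$ lies in $T$, the path again lies in $\cA_T$. If it does not, call the pair $(p,p')$ \emph{new}. In that case this corner has $x\le x_0$. Every shuffle of $e$ and $w$ passes either through $\nu$ or through a point where $x$ is at most its value at this corner. So the shape is not admissible for $T$. By Lemma \ref{lem:PBW}, the paths $w1_\nu e$ with a new pair at $\nu$ form a basis of $\cB/\cA_T$.

Adjoin the finitely many new products $p'p$ one at a time, in increasing order of $|x(p)|+|x(p')|$. As in Step 1, the class of $p'p$ is killed by $\sN$-steps on the left and by $\sS$-steps on the right. The successive quotient has as basis the paths $w\,p'p\,e$. It is therefore induced from a one-dimensional $(\cN,\cS)$-bimodule. Since $M$ is good, $\End M$ is dual to a projective bimodule, and so it is an injective $(\cN,\cS)$-bimodule. Apply \eqref{eq:ext} again.

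\emph{Step 3. The extension.} Define $\Psi:\In_\nu\to\Out_\nu$ by $\Psi(b\otimes m)(a)=\rho(ab)m$. Put
\[M_\nu=\In_\nu\oplus\Out_\nu .\]
A step $b$ entering $\nu$ acts by $m\mapsto(b\otimes m,0)$. A step $a$ leaving $\nu$ acts by $(z,\phi)\mapsto(\Psi z+\phi)(a)$. Steps between $\nu$ and $T\setminus T_1$ act by zero. Do this for every $\nu\in T'\setminus T$, and call the result $M'$.

Consider a relation with corners in $T'$, one of which is $\nu$. The point $\bar\nu$ is the only projected corner on the line $y=y_0$, so there are three cases.
\begin{itemize}
\item If $\nu$ is the end, both steps lower $y$, and the relation holds by the definition of $\In_\nu$.
\item If $\nu$ is the start, both steps raise $y$, and it holds by the definition of $\Out_\nu$.
\item If $\nu$ is a middle corner, the relation equates a path $a1_\nu b$ with an element of $\cA_T$. It holds because this path acts by $\rho(ab)$.
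\end{itemize}
Thus $M'$ is a finite-dimensional $\cA_{T'}$-module.

Let $\cS'$ be the analogue of $\cS$ for $T'$. By Step 1 the projective module $\cS'\otimes_\cS M$ embeds in $M'$. The quotient is supported on $T'\setminus T$. No $\sS$-step within $T'$ starts there, so the quotient is projective too. Hence $M'$ is projective over $\cS'$. The argument for $(M')^*$ is dual.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exotic}}
We now let the slopes vary. In the coordinates $(t,\tau)$ of $\R^2$, a wedge is the part of $Q$ above two lines $\tau=a_\pm+s_\pm t$. The defining relations of $\cA_T$ depend only on the set $T$.

Goodness survives the following change. Let $M$ be good on a wedge $T$. Let $T^\flat\subset T$ be a wedge that contains $\supp M$ and has slopes $-\delta<s_-^\flat\le s_-$ and $s_+\le s_+^\flat<\delta$. Then $M$ is good on $T^\flat$. Indeed, the new class $\sS$ is contained in the old one. Order the old $\sS$-monomials so that the steps of the new class come last. Then each summand $\cS1_\mu$ of $M$ is seen to be a direct sum of projective modules over the new algebra. The same applies to $M^*$.

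Start with $a_+=0$, $a_-=-1$ and $|s_\pm|<\delta/4$. Choose the wedge so that it includes the fibre over $0$ on its $+$ side, and decrease $a_-$ slightly if necessary so that its $-$ side contains no point of $\bar Q$. Let $M_0=\C$ and let all other spaces be zero. No relation both starts and ends at $0$, so this is a module, and it is good.

At stage $k=1,3,5,\dots$ we rotate the $+$ side. Choose a pivot on it whose abscissa $t_k$ exceeds $2^{k+2}/\delta$, the abscissa of the vertex of the wedge, and the heights of all points of $\supp M$. We also require that the pivot lie on no line of rational slope through a point of $\bar Q$. Rotate the side about the pivot, increasing $s_+$ by an amount between $1/t_k$ and $2/t_k$. Stop at a line of irrational slope that misses $\bar Q$.

The points that leave the wedge have height greater than $t_k$, so $M$ vanishes on them. The points of $\bar Q$ that enter lie in a bounded triangle and have height less than $t_k$. They enter one at a time, at irrational slopes. At each of these finitely many moments we restrict to the current open wedge and apply Proposition \ref{prop:ext}. At the end of the stage we have a good module on the new wedge, and $a_+$ has dropped by at least $1$. At stages $k=2,4,6,\dots$ we do the same with the $-$ side, using a pivot of abscissa $-t_k$ and decreasing $s_-$.

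The total change of the slopes is at most $\sum_k2/t_k\le\delta/2$, so Theorem \ref{thm:free} applies throughout. Since $a_\pm\to-\infty$, each point of $Q$ lies in all the wedges from some stage on. Spaces and operators are never changed while their points stay in the wedge. In the limit we get finite-dimensional spaces $M_\mu$, $\mu\in Q$, with operators satisfying all the relations. By Lemma \ref{lem:PBW} these relations define $\dot U$. We have thus constructed a nonzero finite weight module with weights in $\lambda+Q$. It vanishes on the open cone $\{\tau>\delta|\hgt|\}$, which lies in every wedge used.

Let $L$ be a simple quotient of a nonzero cyclic submodule. It is non-integrable because $\lambda$ is non-integral, and it is not dense. No real root has slope in $[-\delta,\delta]$, so the cone $C$ of $L$ lies in $\{\tau\le0\}$. On the other hand, for a non-integrable $L_J(N)$ the level is $\le0$ on $C$ and $>0$ on $\Lambda$. Lemmas \ref{lem:shadow}(3) and \ref{lem:cone}(4) then give $Z\subset-\overline C$. So if $L$ were standard, $Z$ or $-Z$ would lie in $\{\tau\le0\}$. But $\tau$ takes both signs on $Z$. \qed

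\appendix
\section{Proof of Theorem \ref{thm:free}}\label{app}
We first prove the theorem for $\f$, by estimating degrees in $v$. We then show that the number of generators of $E$ does not change under specialization. Assume $\delta\le\min(\delta_0/2,1/2)$. On $Q_+$ we then have $|x|,|y|\le\hgt$ and $0\le x-y\le2\delta\hgt$.

\subsection{The norm of multiplication}
The canonical basis $\mathbf B$ is a basis of the integral form of $\f$. It is bar-invariant and satisfies $(b,b')\in\delta_{bb'}+v^{-1}\Z[[v^{-1}]]$ \cite[14.2.3, 14.4.3]{Lus}. For $u$ in a tensor power of $\f$ put $\|u\|=\frac12\deg_v(u,u)$. This is the largest degree of a coordinate of $u$ in the canonical basis. Hence $\deg_v(u,u')\le\|u\|+\|u'\|$. The \emph{norm} of an operator $F$ is the supremum of $\|Fu\|-\|u\|$. Orthogonal projections have norm $\le0$. Neither taking adjoints nor tensoring with an identity changes the norm.

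Write $\f_\pi$ for the summand of type $\pi=(\gamma_i)$; we consider only nonzero summands. Put
\[h(\pi)=\sum_i\hgt\gamma_i,\qquad c(\pi)=\sum_i\max(0,y(\gamma_i)),\qquad d(\pi)=\sum_i\max(0,-x(\gamma_i)).\]
Then $c(\pi)$ is the maximum of $y$ on the left factors of elements of $\f_\pi$, and $d(\pi)$ is the maximum of $-x$ on their right factors. Let $m(\pi,\rho)$ be the norm of the multiplication $\mathrm m:\f_\pi\otimes\f_\rho\to\f$.

For $z\in\f\otimes\f$, let $z_{\pi_1\sigma\sigma'\rho_2}$ be the component of $(r\otimes r)z$ in $\f_{\pi_1}\otimes\f_\sigma\otimes\f_{\sigma'}\otimes\f_{\rho_2}$. Since $r$ is multiplicative,
\begin{equation}\label{eq:green}
(\mathrm mz,\mathrm mz')=\sum v^{(\eta,\eta')}\big(z_{\pi_1\sigma\sigma'\rho_2},\ \mathrm{fl}\,z'_{\pi_1\sigma'\sigma\rho_2}\big).
\end{equation}
Here $\eta,\eta'$ are the degrees of $\sigma,\sigma'$, and $\mathrm{fl}$ exchanges the two middle factors. As $r$ is adjoint to multiplication, the degree in $v$ of a term is at most
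\begin{equation}\label{eq:term}
\|z\|+\|z'\|+(\eta,\eta')+G(\sigma)+G(\sigma'),\qquad G(\sigma)=m(\pi_1,\sigma)+m(\sigma,\rho_2).
\end{equation}

Let $\sigma$ be a type of degree $\eta$, and put $g=c(\sigma)+d(\sigma)$. Each part of $\sigma$ is a sum of roots of its own slope. The parts with slope outside $[-\delta_0,\delta_0]$ have total height at most $2g/\delta_0$. By \eqref{eq:neg}, $(\eta,\eta)\le-\varepsilon h(\sigma)^2+C_0\,g\,h(\sigma)$, with $C_0$ independent of $\delta$ and $s_\pm$. So there is $\kappa>0$, also independent of them, such that
\begin{equation}\label{eq:kappa}
\tfrac12(\eta,\eta)\le\tfrac\kappa4\big(c(\sigma)+d(\sigma)\big)^2-\tfrac\varepsilon4h(\sigma)^2 .
\end{equation}
We now fix $\delta$ with $8\kappa\delta<\varepsilon$.

\begin{lemma}\label{lem:norm}
We have $m(\pi,\rho)\le\kappa\Phi(\pi,\rho)$, where
\[\Phi(\pi,\rho)=d(\pi)h(\rho)+h(\pi)c(\rho)-d(\pi)c(\rho).\]
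\end{lemma}
\begin{proof}
This is clear if $\pi$ or $\rho$ is empty. Otherwise we use induction on $h(\pi)+h(\rho)$, and apply \eqref{eq:green} with $z=z'\in\f_\pi\otimes\f_\rho$. In a nonzero term, $\f_{\pi_1}\f_\sigma$ is not orthogonal to $\f_\pi$, and $\f_\sigma\f_{\rho_2}$ is not orthogonal to $\f_\rho$. The same holds for $\sigma'$, and $\eta=\eta'$. By \eqref{eq:term} it suffices to prove, for such $\sigma$, that
\[\tfrac12(\eta,\eta)\le\kappa\Delta,\qquad\Delta=\Phi(\pi,\rho)-\Phi(\pi_1,\sigma)-\Phi(\sigma,\rho_2).\]

Write $d,d_1,d'$ for $d(\pi),d(\pi_1),d(\sigma)$. Write $c,c_2,c'$ for $c(\rho),c(\rho_2),c(\sigma)$, and $h_1,h,h_2$ for $h(\pi_1),h(\sigma),h(\rho_2)$. Comparing right factors, and then left factors, gives
\[d'\le d,\qquad d_1\le d+x(\eta),\qquad d\le d_1+d',\qquad c'\le c,\qquad c_2\le c-y(\eta).\]
We have $\Phi(\pi_1,\sigma)=d_1(h-c')+h_1c'$ and $\Phi(\sigma,\rho_2)=d'h_2+c_2(h-d')$. Substituting the upper bounds for $d_1$ and $c_2$ yields
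\begin{align*}
\Delta\ge{}&(d-d')h_2+(c-c')\big(h_1-(d-d')\big)\\
&+c'd'+x(\eta)c'-y(\eta)d'-\big(x(\eta)-y(\eta)\big)h .
\end{align*}
The first line is nonnegative, because $d-d'\le d_1\le h_1$. Checking part by part, we find $y(\eta)\le c'-d'\le x(\eta)$. Therefore
\[\Delta\ge c'd'+(c'-d')^2-2\delta h^2\ge\tfrac14(c'+d')^2-2\delta h^2,\]
and \eqref{eq:kappa} completes the proof.
\end{proof}

Let $X$ be the sum of the $\f_\pi$ with $d(\pi)=0$, and $Y$ the sum of those with $c(\pi)=0$. Thus $X$ consists of the elements whose right factors have $x\ge0$, and $Y$ of those whose left factors have $y\le0$. We have $E=X\cap Y$. Let $E_+$ be the augmentation ideal of $E$, and $E_1$ the orthogonal complement of $E_+^2$ in $E_+$.

\begin{lemma}\label{lem:iso}
Let $z,z'$ both lie in $X_\alpha\otimes Y_\beta$, or both lie in $E_1\otimes E$, and let them be nonzero. Then
\[\deg_v\big((\mathrm mz,\mathrm mz')-(z,z')\big)<\|z\|+\|z'\| .\]
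\end{lemma}
\begin{proof}
In a nonzero term of \eqref{eq:green}, each of $\sigma,\sigma'$ occurs on the right of an element of $X$ and on the left of an element of $Y$. So $\f_\sigma,\f_{\sigma'}\subset E$. Put $h=\hgt\eta$ and $h'=\hgt\eta'$. We have $d(\pi_1)\le x(\eta)\le2\delta h$, and likewise with $\eta'$. The same bounds hold for $c(\rho_2)$. If $h,h'>0$, then \eqref{eq:neg} and Lemma \ref{lem:norm} give
\[(\eta,\eta')+G(\sigma)+G(\sigma')\le-\varepsilon hh'+4\kappa\delta\min(h,h')(h+h')\le(8\kappa\delta-\varepsilon)hh'<0 .\]
The terms with $\eta=\eta'=0$ add up to $(z,z')$. It remains to exclude the terms with, say, $\eta=0\ne\eta'$. In the first case they are excluded by degrees. In the second case $\f_{\pi_1}\subset E_+$, and the component of $z'$ vanishes because $E_1$ is orthogonal to $E_+^2$.
\end{proof}

Thus multiplication $E_1\otimes E\to E_+$ is injective. It is clearly surjective, so $E$ is the tensor algebra of $E_1$. This proves the theorem over $\mathbb Q(v)$.

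\subsection{Specialization}
Let $U^+$ now denote $\f$ or its specialization at $v=1$ or $v=q$. The Hilbert series of $E$ is the same in all cases, by Lemma \ref{lem:HN}. It therefore suffices to show the same for $E_+/E_+^2$. Fix $\gamma\in Q_+$ with $x(\gamma)>0>y(\gamma)$, and put
\[\Omega=\{\alpha\in Q\mid x(\alpha)>0,\ y(\gamma-\alpha)<0\},\qquad\mathcal J=\sum_{\alpha\in\Omega}U^+_\alpha U^+_{\gamma-\alpha}.\]
The set $\Omega$ is stable under adding vectors on which $x$ and $y$ are positive.

\begin{lemma}
We have $U^+_\gamma/\mathcal J\cong(E_+/E_+^2)_\gamma$.
\end{lemma}
\begin{proof}
Let $\mathcal J_0$ be the sum of the $U^+_\pi\subset U^+_\gamma$ that have a slope outside $(s_-,s_+)$. By orthogonality, or by the PBW theorem, it equals the sum of the $U^+_\alpha U^+_{\gamma-\alpha}$ with $y(\alpha)>0$ or $x(\gamma-\alpha)<0$. Clearly $\mathcal J_0+(E_+^2)_\gamma\subset\mathcal J$.

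For the converse we use descending induction on $(x+y)(\alpha)$, where $\alpha\in\Omega$. Decompose both factors of $U^+_\alpha U^+_{\gamma-\alpha}$ into types. If the first begins with an $\sN$-step on the left, or the second ends with an $\sS$-step on the right, the product lies in $\mathcal J_0$. If the first ends with an $\sS$-step, or the second begins with an $\sN$-step, move that step to the other factor. This keeps $\alpha$ in $\Omega$ and increases $x+y$. In the remaining case the product lies in $E_+^2$.
\end{proof}

Let $\{b^*\}$ be the basis of $\f$ dual to $\mathbf B$. It is again orthonormal modulo $v^{-1}$. For $b\in\mathbf B$ of degree $\gamma$, let $r_\alpha(b^*)$ be the component of $r(b^*)$ in $\f_\alpha\otimes\f_{\gamma-\alpha}$. Its coordinates in the dual basis are structure constants of $\mathbf B$, so they are bar-invariant elements of $\Z[v,v^{-1}]$. Put $\Omega_b=\{\alpha\in\Omega\mid r_\alpha(b^*)\ne0\}$.

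\begin{lemma}
Fix $\alpha\in\Omega$. Consider those $b$ for which $\alpha\in\Omega_b$ and $x+y$ attains its maximum on $\Omega_b$ at $\alpha$. Then $r_\alpha(b^*)=\pm b_1^*\otimes b_2^*$, and different $b$ give different pairs $(b_1,b_2)$.
\end{lemma}
\begin{proof}
Put $z_b=r_\alpha(b^*)$. By maximality and coassociativity, $z_b\in X_\alpha\otimes Y_{\gamma-\alpha}$. We have $(z_b,z_b)=(b^*,\mathrm mz_b)$, and $\|\mathrm mz_b\|=\|z_b\|$ by Lemma \ref{lem:iso}. Hence $\|z_b\|\le0$. The coordinates of $z_b$ are bar-invariant, so they are integers.

Reduce modulo $v^{-1}$. The forms become Euclidean, and $\mathrm m$ preserves the scalar products of the $z_b$. The Cauchy--Schwarz inequality, applied to $(z_b,z_b)=(b^*,\mathrm mz_b)$, shows that the nonzero integer vector $z_b$ has length at most one. So it has length one, and equality gives $\mathrm mz_b\equiv b^*$. Both assertions follow.
\end{proof}

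Regard the $b^*$ as the coordinate functions on $U^+_\gamma$ in the specialized canonical basis. Those with $\Omega_b=\emptyset$ vanish on $\mathcal J$. Suppose that $\phi=\sum a_bb^*$ involves some $b$ with $\Omega_b\ne\emptyset$. Choose $\alpha$ maximizing $x+y$ on the union of the $\Omega_b$ with $a_b\ne0$. By the last lemma, $\phi$ does not vanish on $U^+_\alpha U^+_{\gamma-\alpha}$. Therefore
\[\dim(E_+/E_+^2)_\gamma=\#\{b\in\mathbf B\text{ of degree }\gamma\mid\Omega_b=\emptyset\}\]
for $\f$ and for both specializations. This completes the proof of Theorem \ref{thm:free}. \qed

\end{document}
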